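\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Degree reversing involutions of CR quadrics]{CR quadrics with and without\\ a degree reversing involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathbf}
\newcommand{\G}{\gr{G}}
\newcommand{\la}{\mathfrak}
\newcommand{\ga}{\la{a}}
\newcommand{\g}{\la{g}}
\newcommand{\p}{\la{p}}
\newcommand{\q}{\la{q}}
\newcommand{\gf}{\la{f}}
\newcommand{\gn}{\la{n}}
\newcommand{\gs}{\la{s}}
\newcommand{\gt}{\la{t}}
\newcommand{\rad}{\la{r}}
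\newcommand{\so}{\la{so}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
A CR quadric has Kaup's property $(S)$ if an involution reverses the gradation of its Levi-Tanaka algebra, and property $(\tilde S)$ if an automorphism of finite order does so. Altomani and Medori left open whether the two properties are equivalent. We show that they are not.

We determine all the Levi factors, up to ideals of degree zero, of quadrics with property $(\tilde S)$. For a given Levi factor, $(\tilde S)$ implies $(S)$ if and only if none of its ideals of kind one is $\la{sp}(2r,\C)$ with $r$ odd. We also characterize property $(\tilde S)$ for standard CR manifolds of arbitrary kind.
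\end{abstract}
\maketitle

\section{Introduction}
Let $H\colon\C^n\times\C^n\to\C^k$ be a nondegenerate hermitian form whose values span $\C^k$. The affine quadric
\[
Q=\{(z,w)\in\C^n\times\C^k\mid \mathrm{Im}\,w=H(z,z)\}
\]
is a dense open subset of a homogeneous CR manifold $\hat Q$, on which all local CR automorphisms of $Q$ become global (see \cite{IK}). The Lie algebra $\g=\bigoplus_{p\geq-2}\g_p$ of the automorphism group of $\hat Q$ is graded by the infinitesimal dilation $E$. Its negative part is read off from $H$. Its positive part is much harder to find, and it may extend beyond degree two (see \cite{Me,GM,Be}).

Kaup \cite{Kaup} observed that the positive part is known once one has an automorphism of $\hat Q$ sending $E$ to $-E$. We call such an automorphism a \emph{reversal}. Kaup's property $(S)$ asks for an involutive reversal.

Altomani and Medori \cite{AM} introduced property $(\tilde S)$, which asks for a reversal of finite order. Their main theorem describes it by two conditions: $E$ lies in a Levi factor of $\g$, and the simple ideals of that factor belong to a certain list. They obtained reversals of order $2$ or $4$, gave sufficient conditions for $(S)$, and left open whether $(\tilde S)$ always implies $(S)$ (see \cite[Introduction and Remark 7.4]{AM}).

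We answer this question in the negative, and find exactly which Levi factors are responsible. Call \emph{essential Levi factor} the sum $\gs$ of those simple ideals of a Levi factor that are not concentrated in degree zero. Theorem~\ref{thm:levi} lists the algebras $\gs$ that occur for quadrics with property $(\tilde S)$, and shows that each of them does occur. Our main result, Theorem~\ref{thm:main}, is the following alternative for such an $\gs$. \emph{If no simple ideal of $\gs$ is $\la{sp}(2r,\C)$ with $r$ odd, then $(\tilde S)$ implies $(S)$ for all quadrics with essential Levi factor $\gs$. Otherwise some of these quadrics have $(S)$, and others have $(\tilde S)$ but not $(S)$.} The case $\la{sp}(2,\C)=\la{sl}(2,\C)$ is included.

In the second case we construct a family of quadrics depending on five points of the projective line. All its members have $(\tilde S)$, and $(S)$ holds exactly when a M\"obius involution permutes the five points. This gives an explicit counterexample of CR dimension $64$ and CR codimension $57$.

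Along the way we extend the characterization of $(\tilde S)$, and the bound $4$ on the order, from quadrics to all standard CR manifolds (Theorem~\ref{thm:any}). Our results also correct two statements of \cite{AM}; see Remarks~\ref{rem:list} and~\ref{rem:suff}. All references to \cite{AM} are to its arXiv version.

\section{Levi-Tanaka algebras and their automorphisms}
We collect the facts we need from \cite{MN97} and \cite[\S\S2--3]{AM}. Lie algebras and modules are finite dimensional.

\begin{defn}\label{defn:LT}
Consider graded real Lie algebras $\g=\bigoplus_{p\in\Z}\g_p$, with a complex structure $J$ on $\g_{-1}\neq0$, such that:
\begin{enumerate}
\item $\g_{-1}$ generates $\g_-=\bigoplus_{p<0}\g_p$;
\item $[JX,JY]=[X,Y]$ on $\g_{-1}$, and the action of $\g_0$ commutes with $J$;
\item if $X\in\g_p$, $p\geq-1$, and $[X,\g_{-1}]=0$, then $X=0$.
\end{enumerate}
Among those with a given $(\g_-,J)$ there is one containing all the others. It is the \emph{Levi-Tanaka algebra} of $(\g_-,J)$.
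\end{defn}

The \emph{kind} of a graded algebra is the largest $p$ with $\g_{-p}\neq0$. We refer to condition (3) as \emph{transitivity}.

Let $\g$ be a Levi-Tanaka algebra, with radical $\rad$. Its center is trivial, and $\g_0$ consists of all degree zero derivations of $\g_-$ that commute with $J$. In particular there is an element $E\in\g_0$ acting on $\g_p$ as multiplication by $p$. Every degree preserving automorphism of $\g_-$ that commutes with $J$ extends uniquely to a degree preserving automorphism of $\g$. Let $\gr L$ be the group of these extensions. We put
\[
\g_+=\bigoplus_{p>0}\g_p,\qquad \p=\g_0\oplus\g_+,\qquad
\q=\p^\C\oplus\{X+\ii JX\mid X\in\g_{-1}\}.
\]

The \emph{standard CR manifold} $S(\g)$ is the $\Int(\g)$-orbit of $\q$ in a grassmannian of $\g^\C$. The isotropy subalgebra at $\q$ is $\p$, and distinct points have distinct isotropy subalgebras. The group of CR automorphisms of $S(\g)$ is
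\[
\G=\{g\in\Aut(\g)\mid g\q\in\Int(\g)\cdot\q\},
\]
with identity component $\Int(\g)$ (see \cite[Propositions 2.7 and 2.8]{AM}).

The quadrics $\hat Q$ are the standard CR manifolds of kind $2$. For them $\g_{-1}=\C^n$, $\g_{-2}=\R^k$ and $[X,Y]=\mathrm{Im}\,H(X,Y)$.

\begin{defn}
A \emph{reversal} is an element $\gamma\in\G$ with $\gamma E=-E$. The manifold $S(\g)$ has \emph{property $(S)$} if there is a reversal with $\gamma^2=1$, and \emph{property $(\tilde S)$} if there is a reversal of finite order.
\end{defn}

\begin{lem}\label{lem:G}
The stabilizer of $E$ in $\G$ is $\gr L$, and $\G=\Int(\g)\gr L$.
\end{lem}
\begin{proof}
The elements of $\gr L$ fix $E$ and $\q$. Conversely, if $g\in\G$ fixes $E$, then it preserves degrees. Hence it preserves $\p$, so it fixes the point $\q$, and therefore it commutes with $J$ on $\g_{-1}$.

Every element of $\G$ is an inner automorphism times some $g$ with $g\q=\q$. Such a $g$ preserves $\p=\q\cap\g$ and $\g_{-1}\oplus\p=(\q+\bar\q)\cap\g$. Thus $gE\in\p$ acts as $-\Id$ on $(\g_{-1}\oplus\p)/\p$. By transitivity $gE\in E+\g_+=\exp(\ad\g_+)E$, and so $g\in\exp(\ad\g_+)\gr L$.
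\end{proof}

We also use the following consequence of a theorem of Mostow \cite{Mo}: commuting semisimple derivations of a real Lie algebra have a common invariant Levi factor.

\section{Reversing the gradation}
In this section the kind of $\g$ is arbitrary. Let $\gs$ be a real semisimple Lie algebra, and $X\in\gs$ an element with $\ad X$ diagonalizable over $\R$. We call $X$ \emph{symmetric} if it is conjugate to $-X$ under $\Int(\gs^\C)$. If $X$ is dominant and $w_0$ is the longest element of the Weyl group of $\gs^\C$, this means $w_0X=-X$. Equivalently, the values of the simple roots on $X$ are invariant under the opposition involution $-w_0$ of the Dynkin diagram. On any module, the spectrum of a symmetric element is symmetric about zero.

The next proof uses the restricted root version of the principal three-dimensional subalgebra (see \cite{Ko}).

\begin{lem}\label{lem:sl2}
Let $\gs$ be a semisimple subalgebra of $\g$ containing $E$ as a symmetric element. Then $\exp(\ad\gs)$ contains a reversal $\gamma$ with $\gamma^4=1$. If $\gs=\g$, we can take $\gamma^2=1$.
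\end{lem}
\begin{proof}
Take a maximal $\R$-diagonalizable abelian subalgebra $\la h$ of $\gs$ containing $E$, and simple restricted roots $\beta_i$ with $\beta_i(E)\geq0$. Choose root vectors $X_i,Y_i\in\gs$ for $\beta_i,-\beta_i$ with $[X_i,Y_i]=\beta_i^\vee$. Let $Z=\sum c_i\beta_i^\vee$ be defined by $\beta_i(Z)=2$ for all $i$. Since $[X_i,Y_j]=0$ for $i\neq j$, the elements $X=\sum X_i$, $Z$, $Y=\sum c_iY_i$ form an $\la{sl}_2$-triple. The automorphism $\gamma=\exp\frac\pi2\ad(X-Y)$ satisfies
\[
\gamma Z=-Z,\qquad \gamma^2=\exp(\pi\ii\ad Z).
\]
The eigenvalues of $\ad Z$ are integers on $\g$ and even integers on $\gs$. This proves the assertions on the order.

As $Z$ is regular in $\la h$, the space $\la h$ consists of the $\R$-diagonalizable elements of $\gs$ commuting with $Z$. So $\gamma$ preserves $\la h$ and maps the positive chamber to the negative one. It follows that $E$ and $-\gamma E$ are both dominant, for a compatible ordering of the roots of $\gs^\C$. They are conjugate under $\Int(\gs^\C)$, hence they are equal.
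\end{proof}

For quadrics, the conclusion of the next lemma was deduced from the existence of a reversal in \cite[Proposition 4.2]{AM}. The last step of our proof is the same as there.

\begin{lem}\label{lem:E}
If $E\in[\g,\g]$, then $E$ belongs to every graded Levi factor $\la l$ of $\g$.
\end{lem}
\begin{proof}
Write $E=E'+E''$ with $E'\in\la l$ and $E''\in\rad$. We have $[E'',\la l]\subset\la l\cap\rad=0$. Hence $E'$ is a semisimple element of $\la l$ commuting with $E$, and $\ad E''=\ad E-\ad E'$ is semisimple. It is also nilpotent, because $E''\in[\g,\g]\cap\rad$. Thus $E''=0$.
\end{proof}

\begin{thm}\label{thm:any}
For a standard CR manifold $S(\g)$ of any kind, the following are equivalent:
\begin{enumerate}
\item there is a reversal;
\item property $(\tilde S)$ holds;
\item there is a reversal $\gamma\in\Int(\g)$ with $\gamma^4=1$;
\item $E\in[\g,\g]$, and the image of $E$ in $\g/\rad$ is symmetric.
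\end{enumerate}
If $\g$ is semisimple, they are also equivalent to property $(S)$.
\end{thm}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1). If (1) holds, Lemma~\ref{lem:G} gives an inner automorphism sending $E$ to $-E$. It acts trivially on $\g/[\g,\g]$ and induces an inner automorphism of $\g/\rad$, whence (4). If (4) holds, then $E$ is a symmetric element of a graded Levi factor by Lemma~\ref{lem:E}. Lemma~\ref{lem:sl2} now gives (3) and the last assertion.
\end{proof}

\section{Levi factors of CR quadrics}\label{s:levi}
From now on $\g$ has kind $2$. The complex structure of $\g_{-1}$, extended by zero on $\g_{-2}$, is a derivation of $\g_-$. It defines a central element $J$ of $\g_0$, which is fixed by $\gr L$.

\begin{defn}
The \emph{essential Levi factor} of $\hat Q$ is the sum $\gs$ of the simple ideals of positive kind of $\g/\rad$, with the induced gradation and the induced complex structure on $\gs_{-1}$.
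\end{defn}

\emph{In this section and in the next one, $\hat Q$ has property $(\tilde S)$.} In particular $\g_p=0$ for $p>2$.

\subsection{A double gradation}
The conjugate elements
\[
E_1=\tfrac12(E-\ii J),\qquad E_2=\tfrac12(E+\ii J)
\]
of $\g^\C$ satisfy $E=E_1+E_2$ and $J=\ii(E_1-E_2)$. Let $\g^{a,b}\subset\g^\C$ be their joint eigenspace with eigenvalues $(a,b)$. The following fact is known (cf.\ \cite[\S2]{Kaup} and \cite[Theorem 3.1]{MN97}); we include the short proof.

\begin{lem}\label{lem:hex}
The algebra $\g^\C$ is the sum of the $\g^{a,b}$ with $(a,b)$ in
\[
\Sigma=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\}.
\]
\end{lem}
\begin{proof}
The claim is that $\ad J=0$ in even degrees and $(\ad J)^2=-\Id$ in odd degrees. This is clear in degrees $p\leq0$. In degree $1$ it follows from transitivity, since $[[J,X],u]=-[X,Ju]$ for $X\in\g_1$ and $u\in\g_{-1}$.

Suppose that $X\in\g^{1,0}$ commutes with $\g_{-2}$. Then $[[[X,u],v],w]$ is symmetric in $u,v,w\in\g_{-1}^\C$. It vanishes if $u\in\g^{0,-1}$, because $\g^{1,-1}=0$, and if $u,v,w\in\g^{-1,0}$, because $\g^{-2,0}=0$. So it vanishes identically, and $X=0$. The same holds in $\g^{0,1}$. Thus the centralizer of $\g_{-2}$ meets $\g_1$ trivially, and by transitivity it also meets $\g_2$ trivially. As it contains $[J,\g_2]$, we get $[J,\g_2]=0$.
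\end{proof}

We write $\g^\C=\gf^-\oplus\gf^0\oplus\gf^+$ for the eigenspaces of $\ad E_1$ with eigenvalues $-1,0,1$.

\begin{lem}\label{lem:faithful}
The subalgebra $\gf^0$ acts faithfully on $\gf^-$.
\end{lem}
\begin{proof}
The kernel is a graded ideal of $\gf^0=\g^{0,-1}\oplus\g^{0,0}\oplus\g^{0,1}$. An element of lowest degree in it commutes with $\g^{0,-1}$, and with $\g^{-1,0}\subset\gf^-$. It is therefore zero, by transitivity.
\end{proof}

\subsection{The simple ideals}
We realize $\gs$ inside a Levi factor that is invariant under $\ad E$ and $\ad J$. By Theorem~\ref{thm:any} and Lemma~\ref{lem:E}, $E$ is a symmetric element of $\gs$. For a simple ideal $\gt$ of $\gs^\C$, let $E_1^\gt,E_2^\gt\in\gt$ be the elements acting on $\gt$ as $E_1,E_2$, and put $E^\gt=E_1^\gt+E_2^\gt$.

Choose a Cartan subalgebra of $\gt$ containing $E_1^\gt$ and $E_2^\gt$, and positive roots making $E^\gt$ dominant. By Lemma~\ref{lem:hex}, positive roots take only the values $0$ and $1$ on $E_1^\gt$ and $E_2^\gt$. So each of these two elements is either zero, or the fundamental coweight $\omega_i^\vee$ of a node with coefficient $1$ in the highest root. We \emph{mark} these nodes. Since $\gt_{-1}$ generates $\gt_-\neq0$, we have $E_1^\gt\neq E_2^\gt$. Hence the number of marked nodes is the kind of $\gt$. The set of marked nodes is invariant under $-w_0$.

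A simple ideal of $\gs$ is of the \emph{real type} if its complexification $\gt$ is simple. Conjugation then exchanges $E_1^\gt$ and $E_2^\gt$. So the kind is $2$, and the marked nodes are white and joined by an arrow in the Satake diagram (see \cite{MN98} and \cite[Proposition 5.1]{AM}). Otherwise the ideal is of the \emph{complex type}: its complexification is $\gt\oplus\bar\gt$, and we identify it with $\gt$ by projection. In kind $1$ we always choose $\gt$ so that $E_1^\gt=0$.

We number the nodes as in \cite{Bou} and work up to diagram automorphisms. In kind $2$ the possibilities are those of \cite[Theorem 5.7]{AM}:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllp{4.3cm}}
 & complex type & marked nodes & real types\\ \hline
(A) & $\la{sl}(m,\C)$ & $i,\ m-i$ \ ($2i<m$) & $\la{su}(p,m-p)$, $i\leq p\leq m/2$\\
(D) & $\so(2\ell,\C)$, $\ell\geq5$ & $\ell-1,\ \ell$ & $\so(\ell-1,\ell+1)$;\newline $\so^*(2\ell)$ if $\ell$ is odd\\
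(E) & $\mathrm E_6$ & $1,\ 6$ & $\mathrm{E\,II}$, $\mathrm{E\,III}$\\
(O) & $\so(2\ell,\C)$, $\ell\geq4$ even & $1,\ \ell$ & $\so(3,5)$ if $\ell=4$
\end{tabular}
\end{center}
For $\so(3,5)$ we have used triality: with respect to its $8$-dimensional real representation the marked nodes are $3,4$. In kind $1$ the possibilities are $\mathrm E_7$ with the node $7$, and:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
 & complex type & marked node\\ \hline
(a) & $\la{sl}(2r,\C)$, $r\geq2$ & $r$\\
(b) & $\so(m,\C)$, $m\geq7$ & $1$\\
(c) & $\la{sp}(2r,\C)$, $r\geq1$ & $r$\\
(d) & $\so(4r,\C)$, $r\geq3$ & $2r$
\end{tabular}
\end{center}
Here $\la{sp}(2r,\C)$ has rank $r$.

\begin{defn}
A nonzero direct sum of algebras from the two tables is \emph{admissible} if it has no summand of kind $1$, or has at least one summand of type (O). A summand of type (c) with $r$ odd is called \emph{odd symplectic}.
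\end{defn}

In type (A) the element $E^\gt$ has eigenvalues $0,\pm1$ on $\C^m$. In type (D) it is $(1,\dots,1,0)$ in the usual coordinates. In type (E),
\begin{equation}\label{eq:E6}
E^\gt=\theta^\vee+\beta^\vee,
\end{equation}
where $\theta$ is the highest root and $\beta=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$.

\subsection{The modules}
The elements $E_i-\sum_\gt E_i^\gt$, for $i=1,2$, are $\ad$-semisimple and commute with each other and with $\gs$. Hence $\g^\C$ is a direct sum of irreducible $\gs^\C$-modules $V=\bigotimes_\gt V_\gt$ on which they act as scalars.

The \emph{width} of an operator with real spectrum is its largest eigenvalue minus its smallest one. Given $V$, let $d_1(\gt),d_2(\gt),d_3(\gt)$ be the widths of $E_1^\gt$, $E_2^\gt$, $E_1^\gt-E_2^\gt$ on $V_\gt$. They are nonnegative integers, and $d_3(\gt)\geq1$ if $V_\gt$ is nontrivial. Widths add in tensor products, so Lemma~\ref{lem:hex} gives
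\begin{equation}\label{eq:width}
\sum_\gt d_i(\gt)\leq2\qquad(i=1,2,3).
\end{equation}

For $\gt$ of kind $1$, call an irreducible module \emph{small} if $E^\gt$ has eigenvalues $\pm\frac12$ on it. This means that its highest weight takes the value $\frac12$ on $E^\gt$. Small modules exist in the types (a)--(d): take a spin module in type (b), and the standard module in the others. From the tables of \cite{Bou} we also get:
\begin{itemize}
\item in type (a), $\omega_i(E^\gt)=\frac12\min(i,2r-i)$, so only the standard module and its dual are small;
\item in type (d), the values $\omega_i(E^\gt)$ are $i/2$ for $i\leq 2r-2$, followed by $(r-1)/2$ and $r/2$, so only the standard module is small;
\item for $\mathrm E_7$, all $\omega_i(E^\gt)$ are at least $1$, so no module is small.
\end{itemize}

\begin{lem}\label{lem:small}
Let $\gt$ be of kind $1$, with $E_1^\gt=0$. Every irreducible $\gt$-submodule of $\gf^\pm$ is trivial or small, and $\gt$ is not $\mathrm E_7$.
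\end{lem}
\begin{proof}
The width of $E_2$ on $\gf^\pm$ is at most $1$. Hence $E^\gt=E_2^\gt$ has width at most $1$, and symmetric spectrum, on each irreducible $\gt$-submodule. This proves the first assertion. By Lemma~\ref{lem:faithful}, $\gt\subset\gf^0$ acts nontrivially on $\gf^-$, so it has a small module.
\end{proof}

An irreducible module of $\so(2\ell,\C)$ is \emph{spinorial} if it does not integrate to $\gr{SO}(2\ell,\C)$. Its weights then include all those of one of the half-spin modules.

\begin{lem}\label{lem:spin}
Let $\gt$ be of type \textup{(D)} or \textup{(O)} with $\ell\geq6$, or of type \textup{(d)}. Then $\g^\C$ contains no spinorial $\gt$-module.
\end{lem}
\begin{proof}
In type (D), the width of $E^\gt$ on a spinorial module is at least $\ell-1\geq5$, while the width of $E$ on $\g$ is $4$.

In type (O), both vectors $(\pm\frac12,\frac12,\dots,\frac12)$ occur among $E_1^\gt$, $E_2^\gt$ and $\pm(E_1^\gt-E_2^\gt)$. A spinorial module has one of them as a weight, and also its negative, since $\ell$ is even. So some $d_i(\gt)$ is at least $\ell/2\geq3$, against \eqref{eq:width}.

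In type (d) we may assume $E_1^\gt=0$, after conjugating. By Lemma~\ref{lem:small} the action on $\gf^\pm$ integrates to $\gr{SO}(4r,\C)$. So does the action on $\gf^0$, which embeds in $\End(\gf^-)$ by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{prop}\label{prop:adm}
The essential Levi factor of a quadric with property $(\tilde S)$ is admissible.
\end{prop}
\begin{proof}
It remains to find an ideal of type (O), given an ideal $\gt$ of kind $1$ with $E_1^\gt=0$. By transitivity, one of the summands $V$ of $\g^\C$ has $[\gt_{-1},V_{-1}]\neq0$. Then $V_\gt$ is nontrivial and $V_{-2}\neq0$. Since $E$ is symmetric, also $V_2\neq0$. So both bidegrees $\pm(1,1)$ occur in $V$, and \eqref{eq:width} is an equality for $i=1,2$.

We have $d_1(\gt)=0$ and $d_2(\gt)=d_3(\gt)\geq1$. Thus some other simple ideal $\la u$ acts nontrivially on $V$. By \eqref{eq:width} for $i=3$, it is unique and $d_3(\gt)=1$. It follows that $d_1(\la u)=2$ and $d_2(\la u)=1$, so $\la u$ has kind $2$. The largest eigenvalue of $E^\gt$ on $V_\gt$ is $\frac12$, so that of $E^{\la u}$ on $V_{\la u}$ is $\frac32$.

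In types (A) and (E), $E^{\la u}$ lies in the coroot lattice, and its eigenvalues are integers. In type (D) they are integers unless $V_{\la u}$ is spinorial, and then the largest is at least $(\ell-1)/2\geq2$. Hence $\la u$ is of type (O).
\end{proof}

\section{Constructing an involution}\label{s:inv}
As in \cite[\S7]{AM}, we treat the simple ideals $\gs_j$ of $\gs$ one at a time. The new ingredients are the restrictions on $\g$ given by Lemmas~\ref{lem:faithful}, \ref{lem:small} and~\ref{lem:spin}.

Let $E^j,J^j\in\gs_j$ act on $\gs_j$ as $E,J$. If $\gs_j$ is of the complex type, let $\gr S_j$ be its simply connected group. If it is of the real type, let $\gr S_j$ be the corresponding analytic subgroup of the simply connected group of $\gs_j^\C$. In both cases $\gr S_j$ acts on $\g$ by inner automorphisms. We look for $\gamma_j\in\Int(\g)$ with $\gamma_jE^j=-E^j$ and, unless $\gs_j$ is odd symplectic, $\gamma_j^2=1$.

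If an involution in $\gr{SO}(m,\C)$ has a $(-1)$-eigenspace of dimension $2d$, its lifts to $\gr{Spin}(m,\C)$ have square $(-1)^d$. Indeed they are, up to sign, Clifford products of $2d$ orthonormal vectors. In the orthogonal cases it is therefore enough to find an involution reversing $E^j$ in the connected orthogonal group, provided that either its $(-1)$-eigenspace has dimension $4$, or Lemma~\ref{lem:spin} applies.

\subsection{Ideals of kind \texorpdfstring{$2$}{2}}
In the cases (A), (D) and (E), the algebra of the complex type has a real form from the same row, with the same $E^j$ and $J^j$. The group element found for that real form serves for both.

\subsubsection*{Case \textup{(A)}}
The eigenspaces of $E^j$ in $\C^m$ for $\pm1$ are isotropic, and have dual bases $e_a,f_a$ for the hermitian form. The kernel of $E^j$ is nonzero and nondegenerate. Exchange $e_a$ and $f_a$ for all $a$, and act on the kernel by the identity or by a unitary reflection, so as to get determinant $1$. This is an involution in $\gr{SU}(p,m-p)$. It is essentially the element used in \cite[\S7.1]{AM}.

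\subsubsection*{Case $\so(\ell-1,\ell+1)$, $\ell\geq4$}
The eigenspaces of $E^j$ in $\R^{2\ell}$ for $\pm1$ have dual bases $e_a,f_a$, with $1\leq a\leq\ell-1$. The kernel is a definite plane, say positive. Take $-\Id$ on the span of the $e_a+f_a$, enlarged by a line of the kernel if $\ell$ is even, and $\Id$ on the orthogonal complement. The $(-1)$-eigenspace is positive definite of even dimension, so this involution lies in the identity component. That dimension is $4$ for $\ell=4,5$. For $\ell\geq6$ we use Lemma~\ref{lem:spin}.

\subsubsection*{Case $\so^*(2\ell)$, $\ell\geq5$ odd}
The connected group $\gr{SO}^*(2\ell)$ is the isometry group of a skew-hermitian form on $\mathbb H^\ell$. The eigenspaces of $E^j$ for $\pm1$ have quaternionic bases $e_a,f_a$, with $1\leq a\leq(\ell-1)/2$ and $\langle e_a,f_b\rangle=\langle f_b,e_a\rangle=\ii\delta_{ab}$. Exchange $e_a$ and $f_a$, and fix the kernel of $E^j$. The $(-1)$-eigenspace has complex dimension $\ell-1$, which is $4$ for $\ell=5$. For $\ell\geq7$ we use Lemma~\ref{lem:spin}.

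\subsubsection*{Case \textup{(O)}, complex type}
Exchange $e_a$ and $f_a$ in a hyperbolic basis of weight vectors of $\C^{2\ell}$. This acts as $-\Id$ on the Cartan subalgebra. The $(-1)$-eigenspace has even dimension $\ell$, and either $\ell=4$ or Lemma~\ref{lem:spin} applies.

\subsubsection*{Case \textup{(E)}}
The roots $\theta$ and $\beta$ in \eqref{eq:E6} are strongly orthogonal. They are real for $\mathrm{E\,II}$ and $\mathrm{E\,III}$, being invariant under the symmetry of the diagram and orthogonal to $\alpha_3,\alpha_4,\alpha_5$. Summing real root vectors we obtain an $\la{sl}_2$-triple $X,E^j,Y$ in $\gs_j$. It commutes with $J^j$, because $X$ and $Y$ have degrees $\pm2$. The element $\exp(\frac\pi2(X-Y))\exp(\frac{3\pi}2J^j)$ of $\gr S_j$ reverses $E^j$, and its square is
\[
\exp(\pi\ii E^j+3\pi J^j)=\exp\bigl(2\pi\ii(2E_1^\gt-E_2^\gt)\bigr).
\]
This is the identity, because
\[
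2\omega_1^\vee-\omega_6^\vee=2\alpha_1^\vee+\alpha_2^\vee+2\alpha_3^\vee+2\alpha_4^\vee+\alpha_5^\vee
\]
and, by symmetry, $2\omega_6^\vee-\omega_1^\vee$ lie in the coroot lattice.

\subsection{Ideals of kind \texorpdfstring{$1$}{1}}
In the cases (a), (c) and (d), let $e_a,f_a$ be bases of the two eigenspaces of $E^j$ in the standard module. In (c) and (d) we take them dual for the invariant form.

\subsubsection*{Case \textup{(a)}}
If $r$ is even, the exchange of $e_a$ and $f_a$ is an involution in $\gr{SL}(2r,\C)$. Let $r\geq3$ be odd. The exchange now has determinant $-1$, and we show that $\g_0$ supplies the missing scalar matrices.

Let $\rho$ be the holomorphic action of $\gr{SL}(2r,\C)$ on $\g^\C$ integrating $\gt$. An element $s\in\gr S_j$ acts as $\rho(s)\overline{\rho(s)}$. Put $\zeta=e^{\pi\ii/r}$. The automorphism $\rho(\zeta\Id)$ preserves bidegrees and fixes $\gs^\C$ pointwise. By Lemma~\ref{lem:small} its eigenvalues on $\gf^\pm$ are of the form $\zeta^c$ with $c\in\Z$ and $|c|\leq1$. By Lemma~\ref{lem:faithful} those on $\gf^0$ are of this form with $|c|\leq2$. As $2r\geq6$, the exponent $c$ is determined by the eigenvalue. Let $D$ act as $c$ on the $\zeta^c$-eigenspace. It is a polynomial in $\rho(\zeta\Id)$.

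We claim that $D$ is a derivation. Let $X,Y$ be bihomogeneous eigenvectors with exponents $c,c'$, at least one of them in $\gf^\pm$. If $[X,Y]\neq0$, its exponent $c''$ is congruent to $c+c'$ modulo $2r$. Two of $X,Y,[X,Y]$ lie in $\gf^+\cup\gf^-$, so $|c+c'-c''|\leq4$, and hence $c''=c+c'$. In particular $\ad(DX)=[D,\ad X]$ on $\gf^-$ for all $X\in\gf^0$. Lemma~\ref{lem:faithful} then shows that $D$ is also a derivation on $\gf^0$, and the claim follows.

The operators $D$ and $\bar D$ commute, since $[\gt,\bar\gt]=0$. The real derivation $\delta=\ii(D-\bar D)$ of $\g$ has degree zero, commutes with $\ad J$, and vanishes on $\gs$. On $\g_-$ it agrees with $\ad Z$ for some $Z\in\g_0$, and by transitivity $\delta=\ad Z$ on all of $\g$. Moreover
\[
\exp(\pi\delta)=\rho(-\Id)\overline{\rho(-\Id)}
\]
is the action of $-\Id\in\gr S_j$. Define $s\in\gr S_j$ by $se_a=f_a$ and $sf_a=-e_a$, so that $s^2=-\Id$. Its action commutes with $\delta$. Composing it with $\exp(\pi\delta/2)$ we obtain an involution $\gamma_j\in\Int(\g)$ reversing $E^j$.

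\subsubsection*{Case \textup{(b)}}
Let $e,f\in\C^m$ span the eigenlines of $E^j$ for $\pm1$. Take $-\Id$ on the sum of $\C(e+f)$ and a nondegenerate $3$-dimensional subspace of the kernel of $E^j$, and $\Id$ on the orthogonal complement.

\subsubsection*{Case \textup{(c)}}
If $r$ is even, the exchanges $e_{2a-1}\leftrightarrow f_{2a}$ and $e_{2a}\leftrightarrow-f_{2a-1}$ define a symplectic involution. If $r$ is odd we use $e_a\mapsto f_a$, $f_a\mapsto-e_a$, whose square is $-\Id$.

\subsubsection*{Case \textup{(d)}}
The exchange of $e_a$ and $f_a$ is an involution in $\gr{SO}(4r,\C)$, and Lemma~\ref{lem:spin} applies.

\subsection{Conclusion}
Let $\varepsilon\in\Int(\g)$ be the product of the actions of $-\Id\in\gr S_j$, taken over the odd symplectic ideals $\gs_j$. We have $\varepsilon^2=1$, and $\varepsilon=1$ if there are no such ideals.

\begin{prop}\label{prop:inv}
A quadric with property $(\tilde S)$ has a reversal $\gamma_0\in\Int(\g)$ with $\gamma_0^2=\varepsilon$, which commutes with every automorphism of $\g$ fixing $\gs$ pointwise.
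\end{prop}
\begin{proof}
Each $\gamma_j$ constructed above fixes the other simple ideals of $\gs$ pointwise. It belongs to the associative algebra generated by $\Id$ and $\ad\gs_j^\C$. Hence the $\gamma_j$ commute with each other and with the automorphisms in the statement. Their product $\gamma_0$ reverses $E=\sum_jE^j$ and has square $\varepsilon$.
\end{proof}

\section{Quadrics with a given Levi factor}\label{s:real}
We now start from an admissible algebra $\gs$, with its elements $E,J\in\gs$ and $E_1,E_2\in\gs^\C$, and construct quadrics from nilpotent extensions of $\gs$. Abelian extensions were studied in general by Altomani and Nacinovich \cite{AN}, and the module $\C^8\otimes\C^2$ of $\so(8,\C)\oplus\la{sl}(2,\C)$ appears in \cite[Example 7.5]{AM}.

Let $\gs_1,\dots,\gs_m$ be the simple ideals of kind $1$. If $m=0$, we put $\gn=0$. Otherwise we fix an ideal $\la o$ of type (O). We choose a simple ideal of $\la o^\C$, and identify it with $\so(U)$, $U=\C^{2\ell}$, so that the components of $E_1$ and $E_2$ in it are $(1,0,\dots,0)$ and $(\frac12,\dots,\frac12)$. The projection embeds $\la o$ in $\so(U)$, either onto it or as a real form.

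For each $j$ let $W_j$ be a small module of the ideal of $\gs_j^\C$ in which $E_1$ has component zero. The bidegrees of $U$ are $\pm(1,\frac12)$ and $\pm(0,\frac12)$, and those of $W_j$ are $\pm(0,\frac12)$. So the irreducible $\gs^\C$-modules
\begin{equation}\label{eq:mod}
V^j=U\otimes W_j\quad(1\leq j\leq m)\qquad\text{and}\qquad \so(U)
\end{equation}
all have $\Sigma$ as their set of bidegrees.

Let $\gn$ be any complex nilpotent Lie algebra on which $\gs^\C$ acts by derivations, which is a direct sum of copies of the modules \eqref{eq:mod}, and in which every $V^j$ occurs. We regard $\ga=\gs\ltimes\gn$ as a real Lie algebra, graded by $E$.

\begin{lem}\label{lem:real}
The pair $(\ga_-,\ad J)$ defines a quadric with property $(\tilde S)$. In its Levi-Tanaka algebra $\g$, the subalgebra generated by the $\g_p$ with $p\neq0$ is $\ga$. The subalgebra $\gs$ is the sum of the ideals of positive kind of a Levi factor containing $E$ and $J$.
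\end{lem}
\begin{proof}
We check the conditions of Definition~\ref{defn:LT} for $\ga$. All bidegrees lie in $\Sigma$, so the derivation $\ad J$ vanishes in even degrees and has square $-\Id$ in odd degrees. This gives (2).

Recall that $\gs_{-1}$ generates $\gs_-$. Hence, in an irreducible $\gs^\C$-module $V$, the vectors killed by $\gs_{-1}$ are those of lowest degree, and $V_p=\gs_{-1}V_{p+1}$ for every $p$ below the highest degree. For the modules \eqref{eq:mod} the extreme degrees are $\pm2$. Thus $\gn_{-2}=[\gs_{-1},\gn_{-1}]$, which gives (1). Also $\gn_0=[\gs_{-1},\gn_1]$, so $\ga$ is generated by its elements of nonzero degree.

Let $X\in\ga_p$, with $p\geq-1$, commute with $\ga_{-1}$. Since it commutes with $\gs_{-1}$, its components in $\gn$ and in the ideals of kind $2$ vanish, and $X=\sum X_j$ with $X_j\in(\gs_j)_{-1}$. If $X_j\neq0$, then $X_jw\neq0$ for some $w\in W_j$ of degree $\frac12$. For $u\in U\setminus\{0\}$ of degree $-\frac32$, the element $u\otimes w\in V^j$ has degree $-1$ and does not commute with $X$. So $X=0$, and (3) holds.

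Therefore $\ga$ is a subalgebra of the Levi-Tanaka algebra $\g$ of $\ga_-$, with the same elements $E$ and $J$. Lemma~\ref{lem:sl2} gives a reversal $\gamma$ of finite order in $\exp(\ad\gs)$. It preserves $\ga$, so for $p>0$ we have $\g_p=\gamma\g_{-p}=\gamma\ga_{-p}=\ga_p$. This proves the first two assertions.

Finally, take a Levi factor of $\g$ containing $\gs$. The sum $\gs'$ of its simple ideals of positive kind is the subalgebra generated by its elements of nonzero degree. Hence $\gs\subset\gs'\subset\ga$. Since $\gs'\cap\gn=0$, we get $\gs'=\gs$.
\end{proof}

\begin{thm}\label{thm:levi}
A quadric has property $(\tilde S)$ if and only if $E\in[\g,\g]$ and its essential Levi factor is admissible. Every admissible algebra is the essential Levi factor of a quadric with property $(\tilde S)$.
\end{thm}
\begin{proof}
The grading element of an admissible algebra is symmetric. So the first statement follows from Theorem~\ref{thm:any} and Proposition~\ref{prop:adm}. For the second, apply Lemma~\ref{lem:real} to the abelian algebra $\gn=V^1\oplus\dots\oplus V^m$.
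\end{proof}

\begin{remark}\label{rem:list}
The list of ideals of kind $1$ in \cite[Theorem 6.3]{AM} contains only algebras of the series $\mathrm A$ and $\mathrm D$. Theorem~\ref{thm:levi} shows that the series $\mathrm B$ and $\mathrm C$ must be added.
\end{remark}

\section{The odd symplectic case}
We keep the notation of \S\ref{s:real} and assume that $\gs_1=\la{sp}(W,\omega)$, where $W=W_1$ has dimension $2r$ with $r$ odd.

\subsection{A family of quadrics}
Let $M=\C^3$, and identify $N=\Lambda^2M$ with $\C^3$. For a set $T\subset\C$ of five points, let $P=\C^T$ and define a symmetric bilinear map $\mu\colon P\times P\to N$ by
\[
\mu(p,q)=\sum_{t\in T}p_tq_t\,\nu_t,\qquad \nu_t=(1,t,t^2).
\]
We let $\gs$ act trivially on $M$, $N$ and $P$, identify $\Lambda^2U$ with $\so(U)$, and set
\begin{gather*}
\la v=U\otimes W\otimes M,\qquad \la w=\so(U)\otimes P,\qquad \la z=\so(U)\otimes N,\\
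\gn=\la v\oplus\la w\oplus\la z\oplus V^2\oplus\dots\oplus V^m.
\end{gather*}
The brackets $\la v\times\la v\to\la z$ and $\la w\times\la w\to\la z$ are defined by
\begin{equation}\label{eq:br}
\begin{aligned}
[u\otimes w\otimes x,\,u'\otimes w'\otimes x']&=\omega(w,w')\,(u\wedge u')\otimes(x\wedge x'),\\
[X\otimes p,\,Y\otimes q]&=[X,Y]\otimes\mu(p,q),
\end{aligned}
\end{equation}
and all other brackets between summands of $\gn$ are zero. The first formula is modeled on the odd bracket of the orthosymplectic Lie superalgebra (see \cite{Kac}). The second is akin to the tensoring of quadrics with algebras in \cite[\S4]{Kaup}.

Both formulas are skew-symmetric and $\gs^\C$-equivariant. The Jacobi identity holds because $\la z$ is central. By Lemma~\ref{lem:real} we obtain a quadric $\hat Q_T$ with property $(\tilde S)$ and essential Levi factor $\gs$.

We have $[\gn,\gn]=[\la v,\la v]=\la z$. The center of $\gn$ is $\la c=\la z\oplus V^2\oplus\dots\oplus V^m$. Indeed, its intersection with $\la v\oplus\la w$ is a submodule, so it has the form $(U\otimes W\otimes M')\oplus(\so(U)\otimes P')$. Then $M'\wedge M=0$ and $\mu(P',P)=0$, which force $M'=0$ and $P'=0$.

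\begin{lem}\label{lem:crit}
The quadric $\hat Q_T$ has property $(S)$ if and only if there are $c\in\gr{GL}(M)$ and $h\in\gr{GL}(P)$ with
\begin{equation}\label{eq:crit}
c^2=-\Id,\qquad h^2=\Id,\qquad \mu(hp,hq)=(\Lambda^2c)\,\mu(p,q)\quad\forall\,p,q\in P.
\end{equation}
\end{lem}
\begin{proof}
Let $\gamma\in\G$ be a reversal with $\gamma^2=1$. By Lemma~\ref{lem:real} it preserves $\ga$. Hence it preserves the radical $\gn$ of $\ga$, as well as $\la c$ and $\la z$. It induces real linear maps of
\[
\ga/\gn=\gs,\qquad \gn/\la c=\la v\oplus\la w,\qquad \la z,
\]
compatible with the action of $\gs$ and with \eqref{eq:br}. We denote them again by $\gamma$. The only simple ideal of $\gs$ acting nontrivially on $\la z$ is $\la o$, and the only other one acting nontrivially on $\gn/\la c$ is $\gs_1$. So $\gamma$ preserves $\la o$ and $\gs_1$. It then preserves $\la v=[\gs_1,\gn/\la c]$, and the space $\la w$ of $\gs_1$-invariants.

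\emph{Step 1: $\gamma$ is complex linear on $\la v$, $\la w$ and $\la z$.}
Let $\gamma'\in\exp(\ad\gs)$ be a reversal, as in Lemma~\ref{lem:sl2}. It preserves $\gs_1$ and $\la v$, and it is complex linear on $\la v$. The element $g=\gamma'^{-1}\gamma$ of $\G$ fixes $E$, so it fixes $J$ by Lemma~\ref{lem:G}. The map it induces on $\gs$ thus fixes the components $E^1,J^1\in\gs_1$, and the map it induces on $\la v$ commutes with both. On $\la v$ the operator $E^1$ is invertible and $J^1=-\ii E^1$. Hence $g$ and $\gamma$ are complex linear on $\la v$. It follows that $\gamma$ is complex linear on $\la z=[\la v,\la v]$. For $X,Y\in\la w$ we then have $[\gamma(\ii X)-\ii\gamma X,\gamma Y]=0$. Since $\la w\cap\la c=0$, this gives $\gamma(\ii X)=\ii\gamma X$.

\emph{Step 2: the action on $\la v$.}
Conjugation by $\gamma$ preserves the complex spans $\so(U)$ and $\la{sp}(W)$ of $\la o$ and $\gs_1$ in $\End_\C(\la v)$. So it preserves the associative algebras $\End(U)$ and $\End(W)$ that they generate. Automorphisms of matrix algebras are inner, hence
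\[
\gamma|_{\la v}=a\otimes b\otimes c,
\]
with $a$ normalizing $\so(U)$ and $b$ normalizing $\la{sp}(W)$. The invariant forms on $U$ and $W$ are unique up to scalars. After moving scalars into $c$, we can assume that $a$ is orthogonal and $b$ is symplectic. Since $\gamma^2=1$, the maps $a^2,b^2,c^2$ are scalars with product $1$, and $a^2,b^2\in\{\pm1\}$. Since $\gamma E=-E$, the maps $a$ and $b$ reverse the degrees of $U$ and $W$.

The subspaces of $U$ of degrees $\pm\frac32$ are lines, dual to each other. If $u$ spans the first, then
\[
0\neq(u,au)=(au,a^2u),
\]
and so $a^2=1$. The subspaces $W^\pm$ of degrees $\pm\frac12$ are dual to each other and have dimension $r$. Thus $\omega(w,bw')$ is a nondegenerate bilinear form on $W^+$. If $b^2=1$, then
\[
\omega(w,bw')=\omega(bw,w')=-\omega(w',bw),
\]
and this form is skew-symmetric, which is impossible for odd $r$. Therefore $b^2=-1$, and $c^2=-1$.

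\emph{Step 3: the action on $\la z$ and $\la w$.}
The first formula in \eqref{eq:br} gives $\gamma|_{\la z}=\Ad(a)\otimes\Lambda^2c$. On $\la o\subset\so(U)$ the map $\gamma$ is $\Ad(a)$. By Step~1 and Schur's lemma, $\gamma|_{\la w}=\Ad(a)\otimes h$ for some $h\in\gr{GL}(P)$, and $h^2=\Id$. The second formula in \eqref{eq:br} now gives \eqref{eq:crit}.

Conversely, let $c$ and $h$ satisfy \eqref{eq:crit}. Define $\eta$ to be the identity on $\gs$, and
\[
\Id\otimes\Id\otimes c\ \text{ on }\la v,\qquad \Id\otimes h\ \text{ on }\la w,\qquad \Id\otimes\Lambda^2c\ \text{ on }\la z.
\]
On $V^j$, for $j\geq2$, let $\eta$ be $\ii\,\Id$ if $\gs_j$ is odd symplectic, and $\Id$ otherwise. Then $\eta$ is an automorphism of $\ga$ fixing $E$ and $J$, and $\eta^2=\varepsilon$ on $\ga$. Its restriction to $\ga_-=\g_-$ extends to an element of $\gr L$. By transitivity this extension agrees with $\eta$ on $\ga$, and its square is $\varepsilon$ on all of $\g$. By Proposition~\ref{prop:inv} it commutes with $\gamma_0$. So $\gamma_0\eta$ is a reversal with $(\gamma_0\eta)^2=\varepsilon^2=1$.
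\end{proof}

\begin{prop}\label{prop:T}
The quadric $\hat Q_T$ has property $(S)$ if and only if $T$ is invariant under a M\"obius transformation of order two.
\end{prop}
\begin{proof}
Assume \eqref{eq:crit} and put $C=\Lambda^2c$. Then $C^2=\Id$ and $\det C=(\det c)^2=-1$. For $\xi\in N^*$, the determinant of the bilinear form $\xi\circ\mu$ is $\prod_t\xi(\nu_t)$. As $(\det h)^2=1$, we obtain
\[
\prod_{t\in T}\xi(C\nu_t)=\prod_{t\in T}\xi(\nu_t)\qquad\forall\,\xi\in N^*.
\]
By unique factorization, $C$ permutes the five lines $\C\nu_t$. The number of factors is odd, so $C\neq-\Id$. Also $C\neq\Id$, since $\det C=-1$. Thus $C$ induces a transformation of order two of the projective plane. It preserves the unique conic through the five points $[\nu_t]$, which is parametrized by $t\mapsto[1:t:t^2]$. A projective transformation fixing a smooth conic pointwise is the identity. So the restriction to the conic is a M\"obius transformation of order two preserving $T$.

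Conversely, let $\tau$ be such a transformation. It is conjugate to $t\mapsto-t$. The latter is induced by $\diag(1,-1,1)$, which is the identity on the two lines corresponding to its fixed points. Hence there is an involution $C$ of $N$, with eigenvalues $1,1,-1$, such that
\[
C\nu_t=\lambda_t\nu_{\tau t},\qquad \lambda_t\lambda_{\tau t}=1,\qquad \lambda_t=1\ \text{ if }\tau t=t,
\]
for $t\in T$. Choose square roots $\kappa_t$ of $\lambda_t$ with $\kappa_t\kappa_{\tau t}=1$, and put $he_t=\kappa_te_{\tau t}$ on the standard basis of $P$. Then $h^2=\Id$ and $\mu(hp,hq)=C\mu(p,q)$. Finally, $\Lambda^2\diag(\ii,\ii,-\ii)$ is conjugate to $C$, and $\Lambda^2\colon\gr{GL}(M)\to\gr{GL}(N)$ is onto. So $C=\Lambda^2c$ for some $c$ with $c^2=-\Id$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{lem}\label{lem:sets}
The set $\{0,1,2,3,4\}$ is invariant under a M\"obius transformation of order two, and the set $\{0,1,2,3,5\}$ is not.
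\end{lem}
\begin{proof}
For the first set take $t\mapsto4-t$. An involution preserving the second set fixes one of its points $t_0$. In the coordinate $x=1/(t-t_0)$ it has the form $x\mapsto s-x$. The coordinates $x_1<x_2<x_3<x_4$ of the other four points must then satisfy $x_1+x_4=x_2+x_3$. This never happens:
\[
\begin{array}{c|ccccc}
t_0&0&1&2&3&5\\ \hline
x_1+x_4&6/5&0&0&-1/2&-7/10\\
x_2+x_3&5/6&3/4&-1/6&-5/6&-7/12
\end{array}
\]
The lemma follows.
\end{proof}

\subsection{Conclusion}
By Theorem~\ref{thm:levi}, the following statement covers the essential Levi factors of all quadrics with property $(\tilde S)$.

\begin{thm}\label{thm:main}
Let $\gs$ be an admissible algebra, and consider the quadrics with property $(\tilde S)$ and essential Levi factor $\gs$.
\begin{enumerate}
\item If no simple ideal of $\gs$ is $\la{sp}(2r,\C)$ with $r$ odd, then all of them have property $(S)$, with an involution in the identity component of the automorphism group.
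\item If $\gs$ has such an ideal, then some of them have property $(S)$ and some do not.
\end{enumerate}
In particular, $(\tilde S)$ does not imply $(S)$.
\end{thm}
\begin{proof}
In case (1) we have $\varepsilon=1$, and Proposition~\ref{prop:inv} gives the involution. In case (2) we apply Proposition~\ref{prop:T} to the two sets of Lemma~\ref{lem:sets}.
\end{proof}

\begin{remark}\label{rem:suff}
In \cite[Proposition 7.1(2)]{AM} it is stated that $(\tilde S)$ implies $(S)$ when no ideal of kind $1$ is $\la{sl}(2r,\C)$ with $r$ odd. Theorem~\ref{thm:main} shows that, among these algebras, only $\la{sl}(2,\C)$ has to be excluded. On the other hand, the higher odd symplectic algebras must be excluded as well: that statement fails for $\gs=\so(3,5)\oplus\la{sp}(6,\C)$.
\end{remark}

\section{An example}
We write out the smallest case of the construction.

\begin{exam}
Let $\gs=\so(3,5)\oplus\la{sl}(2,\C)$. Then $U=\C^8$ is a half-spin module of $\so(3,5)$, and
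\[
\ga=\gs\oplus(\C^8\otimes\C^2\otimes\C^3)\oplus(\so(8,\C)\otimes\C^5)\oplus(\so(8,\C)\otimes\C^3),
\]
with the brackets \eqref{eq:br}. The real dimensions of the negative components are:
\[
\begin{array}{c|cccc}
&\so(3,5)&\la{sl}(2,\C)&\C^8\otimes\C^2&\so(8,\C)\\ \hline
\text{degree }-1&6&2&8&12\\
\text{degree }-2&3&0&2&6\\
\text{copies}&1&1&3&8
\end{array}
\]
Hence $\hat Q_T$ has CR dimension $64$ and CR codimension $57$. For $T=\{0,1,2,3,5\}$ it has a reversal of order $4$ and none of order $2$. So the exponent $4$ in Theorem~\ref{thm:any} is optimal, already for quadrics.

For $T=\{0,1,2,3,4\}$ the quadric has property $(S)$. The $\gs$-module $\ga$ is the same for both choices of $T$. Thus property $(S)$ is not determined by the essential Levi factor together with its action on $\ga$. It depends on the bracket of the radical.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AM} A.~Altomani and C.~Medori, \emph{A characterization of CR quadrics with a symmetry property}, J. Geom. Anal. \textbf{22} (2012), 892--909; arXiv:1011.3358.

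\bibitem{AN} A.~Altomani and M.~Nacinovich, \emph{Abelian extensions of semisimple graded CR algebras}, Adv. Geom. \textbf{4} (2004); arXiv:math/0307184.

\bibitem{Be} V.~K. Beloshapka, \emph{On exceptional CR-quadrics: further developments}, arXiv:2609.08501.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{GM} J.~Gregorovi\v{c} and F.~Meylan, \emph{Construction of counterexamples to the $2$-jet determination Chern-Moser theorem in higher codimension}, arXiv:2010.10220.

\bibitem{IK} A.~Isaev and W.~Kaup, \emph{Regularization of local CR-automorphisms of real-analytic CR-manifolds}, arXiv:0906.3079.

\bibitem{Kac} V.~G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{Kaup} W.~Kaup, \emph{CR-quadrics with a symmetry property}, Manuscripta Math. \textbf{133} (2010); arXiv:0907.4648.

\bibitem{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

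\bibitem{MN97} C.~Medori and M.~Nacinovich, \emph{Levi-Tanaka algebras and homogeneous CR manifolds}, Compositio Math. \textbf{109} (1997), 195--250.

\bibitem{MN98} C.~Medori and M.~Nacinovich, \emph{Classification of semisimple Levi-Tanaka algebras}, Ann. Mat. Pura Appl. (4) \textbf{174} (1998), 285--349.

\bibitem{Me} F.~Meylan, \emph{A counterexample to the $2$-jet determination Chern-Moser theorem in higher codimension}, arXiv:2003.11783.

\bibitem{Mo} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\end{thebibliography}

\end{document}
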